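\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\HC}{\mathcal{H}}
\newcommand{\Cl}{\mathcal{C}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\Alt}{\mathfrak{A}}
\newcommand{\tS}{\widetilde{\mathfrak{S}}}
\newcommand{\tA}{\widetilde{\mathfrak{A}}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\ve}{\varepsilon}
\newcommand{\qq}[1]{\langle #1\rangle}

\begin{document}

\title[Maximal ideals and spin symmetric groups]{Maximal ideals of infinite Hecke-Clifford superalgebras and spin symmetric group algebras}
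\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the maximal ideals of the infinite Hecke-Clifford superalgebra in every quantum characteristic $h\geq 3$. There is exactly one if $h$ is odd or infinite. If $h$ is even there is exactly one more, the annihilator of the irreducible completely splittable modules. As an application, the group algebra of a double cover of the finitary symmetric group has exactly $p$ maximal ideals in odd characteristic $p$. The proof is effective: in any characteristic other than $2$, every nonzero spin module of $\tS_n$ has a basic spin composition factor over $\tS_m$ once $n>m(m-1)/2$. No smaller bound holds in all characteristics.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{}
Let $\Sym_\infty=\bigcup_n\Sym_n$ be the finitary symmetric group and let $\F$ be an algebraically closed field of characteristic $p$. The ideals of $\F\Sym_\infty$ record which modules of a fixed $\Sym_m$ occur in modules of arbitrarily large symmetric groups. In particular, the maximal ideals correspond to the minimal inductive systems in the sense of Zalesskii \cite{Z}. For $p=0$ there are two maximal ideals, by Formanek and Lawrence \cite{FL}. For $p>2$, Baranov and Kleshchev \cite{BaK} proved that there are exactly $p-1$, and that they are annihilators of families of the completely splittable modules of \cite{K1}. Generators were found by Coulembier \cite{C1}, who recently also settled the case $p=2$, where there are two maximal ideals \cite{C2}. The latter paper treats the infinite Hecke algebra of type $A$ as well.

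\subsection{}
This paper solves the corresponding problem for projective representations. It concerns the twisted group algebra $\TT_\infty$ of $\Sym_\infty$ and, more generally, the union $\HC_\infty$ of Olshanski's Hecke-Clifford superalgebras $\HC_n=\HC_n(q)$ \cite{Ol}. We write $h$ for the quantum characteristic. When $h=\infty$ the answer can be read off from the semisimple branching rule. To our knowledge it was not known for any finite $h$, and in particular not for $\TT_\infty$ in any odd characteristic.

Two ingredients of \cite{BaK} are missing in the spin case. There is no counterpart of the Mullineux involution, and by Wan's classification \cite{Wa} completely splittable spin modules exist only for $n$ bounded in terms of $p$. Our starting point is the work of Chen and Wan \cite{CW}, who classified the irreducible completely splittable $\HC_n$-modules at roots of unity through their weights. For odd $h$ their list is again finite, but for even $h$ it has members for every $n$. We show that this difference accounts exactly for the number of maximal ideals.

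\subsection{}
Our main results on $\HC_\infty$ are Theorems \ref{thm:odd} and \ref{thm:even}. \emph{If $h$ is odd or infinite, then $\HC_\infty$ has a unique maximal ideal $K^+$. If $h\geq4$ is even, then it has exactly two maximal ideals $K^+$ and $K^-$.} The ideal $K^+$ comes from the basic spin modules and is generated by one explicit element of $\HC_3$. The ideal $K^-$ is the common annihilator of the irreducible completely splittable modules.

The case $q=1$ applies to the double covers $\tS_n$ and $\tA_n$ of the symmetric and alternating groups. \emph{For $p\neq2$ and $n>m(m-1)/2$, every nonzero spin module of $\tS_n$ has a basic spin composition factor on restriction to $\tS_m$} (Theorem \ref{thm:spin}). This is the exact threshold in characteristic zero and for large $p$. It follows that every proper ideal of $\TT_\infty$ lies in the ideal generated by $1+c+c^2$, where $c$ is the lift of order $3$ of a $3$-cycle (Theorem \ref{thm:twisted}). Hence, \emph{for $p>2$, the algebras $\F\tS_\infty$ and $\F\tA_\infty$ have exactly $p$ and $(p+1)/2$ maximal ideals, respectively} (Corollary \ref{cor:count}).

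\subsection{}
The method is as follows. Given an $\HC_n$-module $M$, take the longest $q$-symmetrizer which does not annihilate it, say on $N$ letters. On the image of this symmetrizer an element of Jucys-Murphy type acts by a scalar, even if $M$ is far from completely splittable. The image also carries an odd operator $\Gamma$ with scalar square. These two facts let us take partial traces of elements of $\Ann M$. If $\Gamma^2\neq0$, the parameter of the trace is arbitrary. If $\Gamma^2=0$, then $q^{2N}=\pm1$, and the sign selects one of two traces. Their radicals are $K^+$ and $K^-$.

Two further steps complete the argument. The description of weights in \cite{CW} shows that the completely splittable modules give a second maximal ideal for even $h$. A use of the crystal graph at partitions such as $(h,\ldots,h,h-1,1)$, to control an induced module, gives the sharp bound for odd $h$; these partitions also appear in a crystal argument in \cite{CW}.

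Producing a trace from an extremal symmetrizer is an idea from the theory of polynomial identities. It goes back to Razmyslov and was used in positive characteristic by Kemer \cite{Ke}; see also \cite{Sa}. Radicals of Markov traces were studied by Wenzl \cite{We}, and it is pointed out in \cite{C2} that the ideals of \cite{BaK} are of this form. Our two traces are also known. One is the partial trace of the oriented Brauer-Clifford supercategory \cite{BCK} and its $q$-analogue. The other appears, up to normalization, in the work of Edie-Michell and Snyder \cite{ES}, and the associated semisimple quotients of the even part of $\HC_n$ at complex roots of unity were studied by Edie-Michell and Wenzl \cite{EW}. The new point here is that every proper ideal lies in one of the two radicals.

\subsection{}
Section \ref{sec:basics} collects facts on $\HC_n$ and its basic spin module. Partial traces and their radicals are introduced in Section \ref{sec:traces}. Section \ref{sec:ann} contains the main estimate on annihilators. The maximal ideals of $\HC_\infty$ are classified in Section \ref{sec:class}, and the double covers are treated in Section \ref{sec:groups}.

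From now on $\F$ is algebraically closed of characteristic $p\neq2$, and $q\in\F^*$ satisfies $q^2\neq-1$. The values $q=\pm1$ are allowed. Put
\[
\ve=q-q^{-1},\qquad [N]=\sum_{j=0}^{N-1}q^{2j},\qquad \qq{N}=\sum_{j=0}^{N-1}q^{4j}.
\]
Let $h$ be the least positive integer with $[h]=0$, or $h=\infty$ if there is none. Thus $h\geq3$. Note that $\qq{N}$ and $\qq{N+1}$ never vanish together.

\section{Basics on the Hecke-Clifford superalgebra $\HC_n$}\label{sec:basics}

\subsection{Conventions}
Until Section \ref{sec:groups}, modules are finite dimensional and $\mathbb{Z}_2$-graded, and we do not distinguish a module from its parity shift. Ideals are two-sided, and are not assumed to be graded. The annihilator of a module is a graded ideal.

\begin{lem}\label{lem:factor}
Let $M$ be a module over a finite dimensional superalgebra $A$. An irreducible $A$-module which is killed by $\Ann M$ is a composition factor of $M$. The same holds for ungraded modules.
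\end{lem}
\begin{proof}
Such a module is a quotient of $A/\Ann M$, and $A/\Ann M$ embeds in a direct sum of copies of $M$.
\end{proof}

\begin{lem}\label{lem:arith}
Suppose that $N\geq1$ and $\qq{N}=0$. Then one of the following holds:
\begin{enumerate}
\item $h$ is finite, $h$ divides $N$, and $[N]=0$;
\item $h$ is even, $q^{2N}=-1$, and $-q[N]=2/\ve$.
\end{enumerate}
\end{lem}
\begin{proof}
If $q^2=1$, then $\qq{N}=[N]=N$ and (1) holds. Otherwise $q^4\neq1$, so $q^{4N}=1$, and $h$ is the order of $q^2$. Now use $[N]=(q^{2N}-1)/(q\ve)$ with $q^{2N}=\pm1$.
\end{proof}

\subsection{The superalgebras $\HC_n$ and $\HC_\infty$}
The superalgebra $\HC_n$ has even generators $T_1,\ldots,T_{n-1}$ and odd generators $C_1,\ldots,C_n$, with relations
\begin{gather*}
T_i^2=\ve T_i+1,\qquad T_iT_{i+1}T_i=T_{i+1}T_iT_{i+1},\qquad T_iT_j=T_jT_i\quad(|i-j|>1),\\
C_i^2=1,\qquad C_iC_j=-C_jC_i\quad(i\neq j),\qquad T_iC_j=C_jT_i\quad(j\neq i,i+1),\\
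T_iC_i=C_{i+1}T_i,\qquad T_iC_{i+1}=C_iT_i-\ve(C_i-C_{i+1}).
\end{gather*}
The elements $C_1^{\beta_1}\cdots C_n^{\beta_n}T_w$, with $\beta_i\in\{0,1\}$ and $w\in\Sym_n$, form a basis \cite[Section 2]{BK}. Let $\Cl_n$ be the subalgebra generated by $C_1,\ldots,C_n$. We have inclusions $\F=\HC_0\subset\HC_1\subset\cdots$, and we put $\HC_\infty=\bigcup_n\HC_n$.

Conjugation by $C_{n+1}$ acts on $\HC_n$ as the parity automorphism. Hence \emph{every ideal of $\HC_\infty$ is graded}. Conjugation by $T_1T_2\cdots T_r$ acts by
\begin{equation}\label{eq:shift}
C_j\mapsto C_{j+1}\quad(j\leq r),\qquad T_j\mapsto T_{j+1}\quad(j<r).
\end{equation}

For $a\leq b$ let $x_{[a,b]}=\sum_wq^{\ell(w)}T_w$, where $w$ runs over the permutations of $\{a,\ldots,b\}$, and let $x_{[b+1,b]}=1$. Then $T_ix_{[a,b]}=qx_{[a,b]}$ for $a\leq i<b$. We write $x_N=x_{[1,N]}$. By \eqref{eq:shift}, if $a\leq b\leq n$ then $x_{[a,b]}$ is conjugate to $x_{b-a+1}$ in $\HC_n$.

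\begin{lem}\label{lem:bimodule}
For $n\geq1$ there is a decomposition of $\HC_n$-bimodules
\[
\HC_{n+1}=\HC_n\oplus C_{n+1}\HC_n\oplus\HC_nT_n\HC_n,
\]
and $a\otimes b\mapsto aT_nb$ is an isomorphism $\HC_n\otimes_{\HC_{n-1}}\HC_n\to\HC_nT_n\HC_n$. The last summand is stable under left multiplication by $C_{n+1}$.
\end{lem}
\begin{proof}
The element $C_{n+1}$ supercommutes with $\HC_n$, and $C_{n+1}T_n=T_nC_n$. This gives the last assertion. The sum of the three bimodules is therefore stable under left multiplication by $\Cl_{n+1}$. It contains every $T_w$, so it equals $\HC_{n+1}$. The map $a\otimes b\mapsto aT_nb$ is well defined since $T_n$ commutes with $\HC_{n-1}$. As $\HC_n$ is free of rank $2n$ over $\HC_{n-1}$, its source has dimension $2n\dim\HC_n$. Both remaining claims follow from $\dim\HC_{n+1}=(2n+2)\dim\HC_n$.
\end{proof}

\subsection{The basic spin module}
Let $B_n$ be the $\HC_n$-module induced from the one-dimensional module $T_i\mapsto q$ of the subalgebra generated by the $T_i$. We identify $B_n$ with $\Cl_n$, so that the $C_j$ act by left multiplication and $T_i\cdot1=q$. Let $\rho_n:\HC_n\to\operatorname{End}_\F(B_n)$ be the representation. Following Wang \cite{W}, put
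\[
g_i=(C_i-C_{i+1})T_i+\ve C_{i+1}.
\]
The defining relations give
\begin{align*}
C_ig_i&=(1-C_iC_{i+1})T_i+\ve C_iC_{i+1}=-g_iC_i,\\
C_{i+1}g_i&=-(1+C_iC_{i+1})T_i+\ve=-g_iC_{i+1}.
\end{align*}
So $g_i$ anticommutes with every $C_j$. It also anticommutes with $g_j$ for $|i-j|>1$. Since $(C_i-C_{i+1})^2=2$, the elements $C_1,\ldots,C_n,g_1,\ldots,g_{n-1}$ generate $\HC_n$.

Define operators $R_1,\ldots,R_n$ on $B_n$ by $R_i(u)=(-1)^{\bar u}uC_i$, where $\bar u$ is the parity of $u$. They anticommute with one another and with all $C_j$, and $R_i^2=-1$. A nondegenerate Clifford algebra on $2n$ generators is simple of dimension $4^n$. Hence $\operatorname{End}_\F(B_n)$ is the Clifford algebra of the quadratic space with orthogonal basis $C_1,\ldots,C_n,R_1,\ldots,R_n$. Moreover
\begin{equation}\label{eq:rho}
\rho_n(g_i)=qR_i-q^{-1}R_{i+1},
\end{equation}
because both sides anticommute with all $C_j$ and send $1$ to $qC_i-q^{-1}C_{i+1}$.

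\begin{lem}\label{lem:basic}
The superalgebra $\rho_n(\HC_n)$ has dimension $2^{2n-1}$ and has a unique irreducible module $\Omega_n$. If $\qq{n}\neq0$, it is a simple superalgebra and $B_n\cong\Omega_n$. If $\qq{n}=0$, it has a nonzero nilpotent graded ideal.
\end{lem}
\begin{proof}
By \eqref{eq:rho}, $\rho_n(\HC_n)$ is the Clifford algebra of the hyperplane orthogonal to $R=\sum_iq^{2(i-1)}R_i$, and $R^2=-\qq{n}$. If $\qq{n}\neq0$, the hyperplane is nondegenerate of dimension $2n-1$. Its Clifford algebra is then a simple superalgebra whose irreducible module has dimension $2^n$. If $\qq{n}=0$, then $R$ spans the radical of the hyperplane. It generates an ideal of square zero, and the quotient is a nondegenerate Clifford algebra.
\end{proof}

We call $\Omega_n$ the \emph{basic spin module} of $\HC_n$.

\section{Partial traces and their radicals}\label{sec:traces}

In this section we attach a proper ideal of $\HC_\infty$ to every scalar $d$, and we identify it when $d=0$.

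\subsection{The ideals $K^d$}
By Lemma \ref{lem:bimodule}, an element $f\in\HC_{n+1}$ can be written as
\begin{equation}\label{eq:f}
f=f_0+C_{n+1}f_1+\sum_ia_iT_nb_i,\qquad f_0,f_1,a_i,b_i\in\HC_n,
\end{equation}
and $f_0$, $f_1$ and $\sum_ia_ib_i$ depend only on $f$. For $d\in\F$ and $n\geq1$ define
\[
\tau_n^d:\HC_{n+1}\to\HC_n,\qquad\tau^d_n(f)=df_0+\sum_ia_ib_i.
\]
This is the unique map of $\HC_n$-bimodules with $1\mapsto d$, $C_{n+1}\mapsto0$ and $T_n\mapsto1$. It preserves parity.

\begin{lem}\label{lem:conj}
For $n\geq2$ and $f\in\HC_n$ we have $\tau_n^d(T_nfT_n^{-1})=\tau^d_{n-1}(f)$.
\end{lem}
\begin{proof}
Both sides are maps of $\HC_{n-1}$-bimodules in $f$, so it suffices to take $f=1$, $C_n$ and $T_{n-1}$. Then $T_nfT_n^{-1}$ equals $1$, $C_{n+1}$ and $T_{n-1}^{-1}T_nT_{n-1}$, respectively. Both sides take the values $d$, $0$ and $1$.
\end{proof}

Define graded ideals $K_n^d$ of $\HC_n$ by $K_1^d=0$ and
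\[
K^d_{n+1}=\{f\in\HC_{n+1}\mid\tau_n^d(afb)\in K_n^d\text{ for all }a,b\in\HC_{n+1}\}.
\]
Thus $K^d_{n+1}$ is the largest ideal which $\tau^d_n$ maps into $K^d_n$.

\begin{prop}\label{prop:Kd}
We have $K^d_{n+1}\cap\HC_n=K^d_n$ for all $n\geq1$. Hence $K^d=\bigcup_nK^d_n$ is a proper ideal of $\HC_\infty$, and $K^d\cap\HC_n=K_n^d$.
\end{prop}
\begin{proof}
If $f\in K^d_{n+1}\cap\HC_n$, then $f=\tau^d_n(fT_n)\in K^d_n$. We prove $K^d_n\subseteq K^d_{n+1}$ by induction, the case $n=1$ being trivial. By Lemma \ref{lem:bimodule} and the identity $T_n=T_n^{-1}+\ve$, it is enough to show that $\tau^d_n(afb)\in K^d_n$ for all homogeneous $f\in K^d_n$ and
\[
a\in\{1,C_{n+1},T_n\},\qquad b\in\{1,C_{n+1},T_n^{-1}\}.
\]
If $a\neq T_n$, then $\tau^d_n(afb)=\pm f\tau^d_n(ab)$. If $b\neq T_n^{-1}$, then $\tau^d_n(afb)=\pm\tau^d_n(ab)f$. In the remaining case Lemma \ref{lem:conj} gives $\tau^d_n(afb)=\tau^d_{n-1}(f)\in K^d_{n-1}\subseteq K^d_n$.
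\end{proof}

We replace the superscript $d$ by $+$ when $d=0$. When $h$ is even we have $\ve\neq0$, and we replace it by $-$ when $d=2/\ve$.

\subsection{The ideal $K^+$}

\begin{prop}\label{prop:Kplus}
We have $K_n^+=\Ann B_n$ for all $n\geq1$. The ideal $K^+$ is maximal, and it is generated by $g_1g_2+g_2g_1-2$.
\end{prop}
\begin{proof}
Put $A_n=\Ann B_n$. The maps $u\mapsto u$ and $u\mapsto uC_{n+1}$ from $B_n$ to $B_{n+1}$ commute with $\HC_n$, and they identify $B_{n+1}$ with $B_n\oplus B_n$. Hence $A_{n+1}\cap\HC_n=A_n$, and $A=\bigcup_nA_n$ is a proper ideal. Suppose that an ideal $J$ contains $A$ strictly. Then the graded ideal $J\cap\HC_n$ contains $A_n$ strictly for some $n$ with $\qq{n}\neq0$, so $1\in J$ by Lemma \ref{lem:basic}. Thus $A$ is maximal.

Write an operator $X$ on $B_{n+1}=B_n\oplus B_n$ as a matrix $(X_{ab})_{a,b\in\{0,1\}}$, and put $\theta(X)=q(X_{00}-X_{11})$. Then $\theta\rho_{n+1}$ is a map of $\HC_n$-bimodules which kills $1$ and $C_{n+1}$. For $u\in\Cl_{n-1}$, the element $T_n$ acts by
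\begin{align*}
u&\mapsto qu,& uC_{n+1}&\mapsto q^{-1}uC_n+\ve uC_{n+1},\\
uC_n&\mapsto quC_{n+1},& uC_nC_{n+1}&\mapsto\ve u-q^{-1}uC_nC_{n+1}.
\end{align*}
Since $q-\ve=q^{-1}$, this gives $\theta\rho_{n+1}(T_n)=1$. Therefore $\theta\rho_{n+1}=\rho_n\tau_n^+$, and $\tau_n^+(A_{n+1})\subseteq A_n$. As $A_1=0$, induction gives $A_n\subseteq K_n^+$ for all $n$. Since $A$ is maximal and $K^+$ is proper, $A=K^+$.

Let $J$ now be the ideal generated by $g_1g_2+g_2g_1-2$. By \eqref{eq:rho} we have $J\subseteq K^+$. The map $\rho_2$ is injective by Lemma \ref{lem:basic}, so $g_1^2=-(q^2+q^{-2})$. By \eqref{eq:shift}, every $g_i^2$ is a scalar and every $g_ig_{i+1}+g_{i+1}g_i-2$ lies in $J$. So the image of $\HC_n$ modulo $J$ is spanned by the $2^{2n-1}$ ordered squarefree monomials in the $C_j$ and $g_i$. Comparing with Lemma \ref{lem:basic} gives $J\cap\HC_n=K_n^+$.
\end{proof}

\section{Annihilators of $\HC_n$-modules}\label{sec:ann}

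In this section we show that the annihilator of any nonzero $\HC_n$-module meets $\HC_m$ inside $K^+$ or $K^-$, provided that $n$ is large compared with $m$.

\begin{defn}
Let $M$ be a nonzero $\HC_n$-module, $n\geq1$. Let $N(M)$ be the largest $N\leq n$ with $x_NM\neq0$. For $d\in\F$, let $w^d(M)$ be the largest $m\leq n$ with $\Ann M\cap\HC_m\subseteq K^d$.
\end{defn}

Both numbers are at least $1$, because $x_1=1$ and $\HC_1$ has no nonzero proper graded ideal. If $M'\subseteq M$ is a nonzero $\HC_k$-submodule, then $\Ann M\cap\HC_k\subseteq\Ann M'$, and so
\begin{equation}\label{eq:mono}
w^d(M)\geq w^d(M').
\end{equation}

\subsection{Removing the longest symmetrizer}

\begin{prop}\label{prop:key}
Let $M$ be a nonzero $\HC_n$-module with $N=N(M)<n$, and put $k=n-N$. There is a nonzero $\HC_k$-submodule $M'\subseteq M$ such that
\[
w^d(M)\geq w^d(M')+1
\]
holds for all $d\in\F$ if $\qq{N}\neq0$, and for $d=-q[N]$ if $\qq{N}=0$.
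\end{prop}
\begin{proof}
Put $y=x_{[k+1,n]}$. By the definition of $N$ we have $yM\neq0$ and $x_{[k,n]}M=0$. Set
\[
E=1+\sum_{j=1}^{N-1}q^jT_{k+j}\cdots T_{k+1},\qquad\Gamma=\sum_{j=0}^{N-1}q^{2j}C_{k+1+j}.
\]
The elements $y$ and $E$ commute with $\HC_k$, so $yM$ is an $\HC_k$-submodule. The odd element $\Gamma$ supercommutes with $\HC_k$, and $\Gamma^2=\qq{N}$. Decomposing symmetric groups into cosets gives
\[
y=Ex_{[k+2,n]},\qquad y\in x_{[k+2,n]}\HC_n,\qquad x_{[k,n]}=(1+qET_k)y.
\]
Let $v\in yM$. Then $T_iv=qv$ for $k<i<n$. Using also $T_iC_i=C_{i+1}T_i$ and $x_{[k,n]}M=0$, we obtain
\begin{equation}\label{eq:three}
Ev=[N]v,\qquad EC_{k+1}v=\Gamma v,\qquad ET_kv=-q^{-1}v.
\end{equation}
Since $C_{k+1}$ commutes with $x_{[k+2,n]}$, we have $\Gamma v=EC_{k+1}v\in Ex_{[k+2,n]}M=yM$. So $\Gamma$ preserves $yM$.

Let $f\in\Ann M\cap\HC_{k+1}$ be homogeneous, and write $f=f_0+C_{k+1}f_1+\sum_ia_iT_kb_i$ as in \eqref{eq:f}. Put $e=[N]f_0-q^{-1}\sum_ia_ib_i$. Applying \eqref{eq:three} to the vectors $f_0v$, $f_1v$ and $b_iv$ of $yM$ gives
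\begin{equation}\label{eq:main}
0=Efv=(e+\Gamma f_1)v\qquad\text{for all }v\in yM.
\end{equation}

Suppose first that $\qq{N}=0$. Let $M'$ be the kernel of $\Gamma$ on $yM$. It is an $\HC_k$-submodule, and it is nonzero since $\Gamma^2=0$. By \eqref{eq:main}, $e$ kills $M'$. For $d=-q[N]$ we have $\tau_k^d(f)=-qe$, so $\tau_k^d(f)$ kills $M'$.

Suppose next that $\qq{N}\neq0$, and let $M'=yM$. The element $e$ has the parity of $f$, while $f_1$ has the opposite parity. So \eqref{eq:main} for the vector $\Gamma v$ reads $\Gamma(e-\Gamma f_1)v=0$. As $\Gamma$ is invertible and $p\neq2$, both $e$ and $f_1$ kill $M'$. Now apply this conclusion to $C_{k+1}f$ in place of $f$. By Lemma \ref{lem:bimodule} its component in $C_{k+1}\HC_k$ is $C_{k+1}f_0$. Hence $f_0$ kills $M'$, and so does $\sum_ia_ib_i$. Thus $\tau_k^d(f)$ kills $M'$ for every $d$.

In both cases we have shown, for the stated values of $d$, that
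\[
\tau_k^d(\Ann M\cap\HC_{k+1})\subseteq\Ann M'.
\]
Let $m=w^d(M')\leq k$ and $f\in\Ann M\cap\HC_{m+1}$. Put $U=T_k\cdots T_{m+1}$, with $U=1$ if $m=k$. By Lemma \ref{lem:conj},
\[
\tau_m^d(f)=\tau_k^d(UfU^{-1})\in\Ann M'\cap\HC_m\subseteq K^d_m.
\]
Since $\Ann M\cap\HC_{m+1}$ is an ideal of $\HC_{m+1}$, it lies in $K^d_{m+1}$.
\end{proof}

\subsection{A branching argument}
We next bound $N(M)$ in terms of $w^+(M)$. For odd $h$ we use the following results of Brundan and Kleshchev. The combinatorial terms are as in \cite[Section 9]{BK} and \cite[Section 6.1]{CW}. In particular, residues repeat the pattern $0,1,\ldots,\frac{h-1}2,\ldots,1,0$ along each row. The $i$-signature lists the $i$-addable nodes as $+$ and the $i$-removable nodes as $-$, from bottom left to top right. After adjacent pairs $+-$ have been erased repeatedly, the leftmost remaining $+$, if there is one, is the $i$-cogood node.

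\begin{thm}[{\cite[Section 9]{BK}; see also \cite[Chapter 22]{K2} for $q=1$}]\label{thm:BK}
Let $h$ be odd. The irreducible $\HC_n$-modules $M(\lambda)$ are labelled by the restricted $h$-strict partitions $\lambda$ of $n$, and the following hold.
\begin{enumerate}
\item For $\mu$ of size $n+1$, the module $M(\lambda)$ embeds in the restriction of $M(\mu)$ if and only if $\mu$ is obtained by adding a cogood node to $\lambda$.
\item Write $n=ah+b$ with $0\leq b<h$. Then $\Omega_n\cong M((h^a,b))$ if $b\neq0$, and $\Omega_n\cong M((h^{a-1},h-1,1))$ if $b=0$.
\end{enumerate}
\end{thm}

In \cite{BK} the parameter $q$ itself has odd order. This is no restriction, since $T_i\mapsto-T_i$ gives an isomorphism $\HC_n(q)\cong\HC_n(-q)$ which respects $B_n$.

\begin{lem}\label{lem:crystal}
Let $h$ be odd and $N=ah$ with $a\geq1$. If $\Omega_N$ embeds in the restriction of an irreducible $\HC_{N+1}$-module $D$, then $D\cong\Omega_{N+1}$.
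\end{lem}
\begin{proof}
Let $\lambda=(h^{a-1},h-1,1)$. In residue $0$ it has the removable node $(a+1,1)$ and the addable nodes $(a,h)$ and $(1,h+1)$. Its $0$-signature is therefore ${-}{+}{+}$. If $h>3$, it also has the addable node $(a+1,2)$ and the removable node $(a,h-1)$, which give the $1$-signature ${+}{-}$. There are no other addable or removable nodes. So $(a,h)$ is the only cogood node, and adding it gives $(h^a,1)$. Apply Theorem \ref{thm:BK}.
\end{proof}

\begin{lem}\label{lem:row}
Let $M$ be a nonzero $\HC_n$-module and $N=N(M)$. Then $w^+(M)\geq N-1$. Moreover $w^+(M)\geq N$ if $\qq{N}\neq0$, and also if $h$ is odd and $N<n$.
\end{lem}
\begin{proof}
Choose a nonzero homogeneous $v\in x_NM$. For $1\leq m\leq N$, the module $\HC_mv$ is a nonzero quotient of $B_m$. If $\qq{m}\neq0$, then $\HC_mv\cong B_m$ by Lemma \ref{lem:basic}, and $w^+(M)\geq m$ by Proposition \ref{prop:Kplus}. We can take $m=N$ if $\qq{N}\neq0$, and $m=N-1$ otherwise.

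It remains to treat the case where $h$ is odd, $N<n$ and $\qq{N}=0$. Then $h$ divides $N$ by Lemma \ref{lem:arith}. Let $L$ be an irreducible $\HC_N$-submodule of $\HC_Nv$, so that $L\cong\Omega_N$. Let $D$ be an irreducible quotient of $\HC_{N+1}L$. The image of $L$ generates $D$, so $L$ embeds in $D$. By Lemma \ref{lem:crystal}, $D\cong\Omega_{N+1}$, and this is $B_{N+1}$ because $\qq{N+1}\neq0$. Hence $\Ann M\cap\HC_{N+1}\subseteq\Ann B_{N+1}$, and $w^+(M)\geq N+1$.
\end{proof}

\subsection{The main estimate}

\begin{thm}\label{thm:bound}
Let $M$ be a nonzero $\HC_n$-module and let $m\geq2$.
\begin{enumerate}
\item Suppose that $h$ is odd or infinite and that $n>m(m-1)/2$. Then $\Ann M\cap\HC_m\subseteq K^+$. In particular, $\Omega_m$ is a composition factor of the restriction of $M$ to $\HC_m$.
\item Suppose that $h$ is even and that $n>m(2m-3)$. Then $\Ann M\cap\HC_m$ is contained in $K^+$ or in $K^-$.
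\end{enumerate}
\end{thm}
\begin{proof}
Write $N=N(M)$ and $w^\pm=w^\pm(M)$.

(1) We show by induction on $n$ that every nonzero $\HC_n$-module satisfies
\[
n\leq w^+(w^++1)/2.
\]
Suppose that $N=n$. If $\qq{n}\neq0$, then $w^+=n$ by Lemma \ref{lem:row}. If $\qq{n}=0$, then $n\geq h\geq3$ and $w^+\geq n-1$. The inequality holds in both cases.

Suppose that $N<n$. Then $N\leq w^+$ by Lemmas \ref{lem:arith} and \ref{lem:row}. Case (2) of Lemma \ref{lem:arith} does not occur, so Proposition \ref{prop:key} applies with $d=0$. It gives a nonzero $\HC_{n-N}$-module $M'$ with $w^+(M')\leq w^+-1$. By induction $n-N\leq(w^+-1)w^+/2$, and the inequality follows.

If $n>m(m-1)/2$, we conclude that $w^+\geq m$. The last assertion follows from Proposition \ref{prop:Kplus} and Lemma \ref{lem:factor}.

(2) We show by induction on $n$ that
\[
n\leq(w^++1)(w^++w^--1).
\]
By Lemma \ref{lem:row} we have $N\leq w^++1$, which settles the case $N=n$. If $N<n$, take $M'$ as in Proposition \ref{prop:key}. We have $w^+(M')\leq w^+$ and $w^-(M')\leq w^-$ by \eqref{eq:mono}. By Proposition \ref{prop:key} and Lemma \ref{lem:arith}, at least one of these inequalities is strict. By induction $n-N\leq(w^++1)(w^++w^--2)$, which proves the claim. If both $w^+$ and $w^-$ were less than $m$, it would give $n\leq m(2m-3)$.
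\end{proof}

\section{Classification of the maximal ideals of $\HC_\infty$}\label{sec:class}

In this section we apply Theorem \ref{thm:bound} to ideals. If $J$ is a proper ideal of $\HC_\infty$, then $J$ is graded. So $\HC_n/(J\cap\HC_n)$ is a nonzero $\HC_n$-module, and its annihilator is $J\cap\HC_n$.

\subsection{The case where $h$ is odd or infinite}

\begin{thm}\label{thm:odd}
If $h$ is odd or infinite, then $K^+$ is the unique maximal ideal of $\HC_\infty$.
\end{thm}
\begin{proof}
Let $J$ be a proper ideal. Theorem \ref{thm:bound}(1), applied to $\HC_n/(J\cap\HC_n)$ for large $n$, gives $J\cap\HC_m\subseteq K^+$ for every $m$. Hence $J\subseteq K^+$.
\end{proof}

\subsection{The case where $h$ is even}
Let $h=2l$ with $l\geq2$, and put $\I=\{0,1,\ldots,l-1\}$. The Jucys-Murphy elements of $\HC_n$ are $L_1=1$ and $L_{k+1}=(T_k+\ve C_kC_{k+1})L_kT_k$. A module is \emph{completely splittable} if they act semisimply on it. A sequence $(i_1,\ldots,i_n)\in\I^n$ is a \emph{weight} of such a module if there is a nonzero vector on which each $L_k+L_k^{-1}$ acts by $2(q^{2i_k+1}+q^{-2i_k-1})/(q+q^{-1})$.

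\begin{thm}[{\cite[Propositions 3.7, 3.15 and 5.3, Theorem 4.5, Corollary 4.6]{CW}}]\label{thm:CW}
The following hold.
\begin{enumerate}
\item The restriction of an irreducible completely splittable $\HC_n$-module to $\HC_m$, $m\leq n$, is a direct sum of irreducible completely splittable modules.
\item A sequence in $\I^n$ is a weight of an irreducible completely splittable $\HC_n$-module if and only if it has the following two properties:
\begin{enumerate}
\item between any two entries equal to $a$, each element of $\{a-1,a+1\}\cap\I$ occurs;
\item the first entry is $0$, and each later entry differs by $1$ from some earlier entry.
\end{enumerate}
\item The weights of an irreducible completely splittable module form one class under interchanges of neighbouring entries which differ by at least $2$. This class determines the module.
\end{enumerate}
\end{thm}

The interlacing property listed in \cite[Proposition 3.15(6b)]{CW} follows from (a), so we have left it out. We now recast this classification in terms of a poset. Let $\Pi=\I\times\mathbb{Z}_{>0}$, with the partial order generated by
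\[
(a,r)<(a+1,r)<(a,r+1)\qquad(0\leq a\leq l-2,\ r\geq1).
\]
A \emph{lower set} is a subset of $\Pi$ which is closed under passing to smaller elements.

\begin{lem}\label{lem:poset}
The irreducible completely splittable $\HC_n$-modules $D(\Theta)$ are labelled by the lower sets $\Theta\subset\Pi$ of size $n$. The irreducible summands of the restriction of $D(\Theta)$ to $\HC_m$ are exactly the $D(\Theta')$ with $\Theta'\subseteq\Theta$ and $|\Theta'|=m$. If $n>l(m+l)$, then every lower set of size $m$ is contained in every lower set of size $n$.
\end{lem}
\begin{proof}
Property (a) says that, for each $a\leq l-2$, the entries $a$ and $a+1$ alternate. Given (a), property (b) says that each such alternation starts with $a$. Record the $r$-th occurrence of $a$ as $(a,r)$. This identifies the weights with the linear extensions of the lower sets of size $n$.

Two neighbours in a linear extension are incomparable exactly when their first coordinates differ by at least $2$. Any two linear extensions of a finite poset are connected by interchanges of incomparable neighbours. So the classes in Theorem \ref{thm:CW}(3) correspond to the lower sets. The weights of a restriction are the initial segments of the original weights. A linear extension of a lower set $\Theta'\subseteq\Theta$ can be continued to one of $\Theta$. With Theorem \ref{thm:CW}(1), this proves the second assertion.

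Finally, $(a,r)<(a',r')$ whenever $r'\geq r+l$. All elements of a lower set of size $m$ have $r\leq m$, while a set of size greater than $l(m+l)$ has an element with $r'>m+l$.
\end{proof}

\begin{thm}\label{thm:even}
Let $h=2l\geq4$ be even. Then $\HC_\infty$ has exactly two maximal ideals, namely $K^+$ and $K^-$. For every $n\geq1$,
\[
K^-\cap\HC_n=\bigcap_{|\Theta|=n}\Ann D(\Theta).
\]
The symmetrizer $x_{l+1}$ lies in $K^-$ but not in $K^+$.
\end{thm}
\begin{proof}
Let $J$ be a proper ideal. By Theorem \ref{thm:bound}(2), each $J\cap\HC_m$ lies in $K^+$ or in $K^-$. One alternative holds for infinitely many $m$. Hence $J\subseteq K^+$ or $J\subseteq K^-$.

Put $I_n=\bigcap_{|\Theta|=n}\Ann D(\Theta)$. Every finite lower set can be enlarged by one element, so Lemma \ref{lem:poset} gives $I_{n+1}\cap\HC_n=I_n$. Thus $I=\bigcup_nI_n$ is a proper ideal. Suppose that an ideal $J$ contains $I$ strictly. Then some $f\in J\cap\HC_m$ acts nontrivially on some $D(\Theta')$ with $|\Theta'|=m$. For $n>l(m+l)$, it acts nontrivially on every $D(\Theta)$ with $|\Theta|=n$. By Lemma \ref{lem:factor} these are all the irreducible modules of $\HC_n/I_n$. So $\HC_n/(J\cap\HC_n)$ has no irreducible module, and $1\in J$. Therefore $I$ is maximal.

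The superalgebra $\HC_l/I_l$ has a faithful semisimple module. Since $\qq{l}=0$, the superalgebra $\HC_l/K^+_l$ has none, by Lemma \ref{lem:basic} and Proposition \ref{prop:Kplus}. Hence $I\neq K^+$. The first paragraph and the maximality of $I$ now force $I=K^-$. So $K^+$ and $K^-$ are distinct maximal ideals, and there are no others.

The element $x_{l+1}$ multiplies $1\in B_{l+1}$ by $[1][2]\cdots[l+1]$, which is nonzero as $l+1<h$. So $x_{l+1}\notin K^+$. Suppose that $x_{l+1}D(\Theta)\neq0$ with $|\Theta|=l+1$. Then $D(\Theta)$ is a quotient of the irreducible module $B_{l+1}$, and so is isomorphic to it. Its restriction would be a faithful semisimple module of $\HC_l/K_l^+$, a contradiction. Hence $x_{l+1}\in K^-$.
\end{proof}

\section{Double covers of symmetric and alternating groups}\label{sec:groups}

In this section we take $q=1$, so that $h=p$ is odd if $p>0$, and $h=\infty$ if $p=0$. Modules of groups are finite dimensional and ungraded.

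\subsection{Restrictions of spin modules}
Let $\tS_n$ be the group generated by $t_1,\ldots,t_{n-1}$ and a central element $z$, with relations
\[
z^2=t_i^2=(t_it_{i+1})^3=1,\qquad t_it_j=zt_jt_i\quad(|i-j|>1).
\]
Let $\tA_n$ be the inverse image of the alternating group $\Alt_n$. A \emph{spin module} is a module over $\TT_n=\F\tS_n/(z+1)$. We grade $\TT_n$ by making the $t_i$ odd, and we use the subscript $\infty$ for unions over $n$. Replacing each $t_i$ by $\sqrt{-1}\,t_i$ identifies $\TT_n$ with the twisted group algebra of the other Schur double cover, so the results below hold for both covers.

There is an isomorphism of superalgebras
\begin{equation}\label{eq:Sergeev}
\TT_n\otimes\Cl_n\cong\HC_n,\qquad t_i\otimes1\mapsto g_i/\sqrt{-2},\quad1\otimes C_j\mapsto C_j;
\end{equation}
see \cite[Chapter 13]{K2}. We use it to regard $\TT_\infty$ as a subalgebra of $\HC_\infty$, and we put $P=K^+\cap\TT_\infty$ and $P_n=P\cap\TT_n$. By \eqref{eq:rho} and Proposition \ref{prop:Kplus}, $\TT_n/P_n$ is the Clifford algebra of dimension $2^{n-1}$ generated by the vectors $R_i-R_{i+1}$. Its irreducible modules are the \emph{basic spin modules} of $\tS_n$. This class is closed under tensoring with the sign representation.

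\begin{thm}\label{thm:spin}
Let $m\geq2$ and $n>m(m-1)/2$. The restriction to $\tS_m$ of every nonzero spin module of $\tS_n$ has a basic spin composition factor. For $m\geq3$ this fails at $n=m(m-1)/2$ whenever $p=0$ or $p>n$.
\end{thm}
\begin{proof}
Let $V$ be a nonzero spin module, and put $\widehat V=V\oplus(V\otimes\operatorname{sgn})$. This is a graded $\TT_n$-module, with even vectors $(v,v)$ and odd vectors $(v,-v)$. By \eqref{eq:Sergeev}, the graded tensor product $\widehat V\otimes\Cl_n$ is a nonzero $\HC_n$-module. It is killed by every element of $\TT_m$ which kills $\widehat V$. So Theorem \ref{thm:bound}(1) gives
\begin{equation}\label{eq:spinann}
\Ann\widehat V\cap\TT_m\subseteq P_m.
\end{equation}
By Lemma \ref{lem:factor}, every basic spin module of $\tS_m$ is a composition factor of $V$ or of $V\otimes\operatorname{sgn}$. This proves the first assertion.

If $p=0$ or $p>n$, the classical branching rule applies \cite[Chapter 10]{HH}. For $n=m(m-1)/2$, an irreducible spin module labelled by $(m-1,\ldots,2,1)$ restricts to a sum of modules labelled by strict partitions contained in this one. The basic spin label $(m)$ is not among them.
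\end{proof}

\subsection{Maximal ideals of the group algebras}

\begin{thm}\label{thm:twisted}
The ideal $P$ is the unique maximal ideal of $\TT_\infty$. It is generated by $1+c+c^2$, where $c=t_1t_2$, and $\TT_\infty/P$ is a union of full matrix algebras of $2$-power size. The even part $\TT_\infty^{\bar0}$ also has a unique maximal ideal, namely $P\cap\TT_\infty^{\bar0}$.
\end{thm}
\begin{proof}
Conjugation by $t_{n+1}$ acts on $\TT_n$ as the parity automorphism, so every ideal of $\TT_\infty$ is graded. Let $J$ be a proper ideal and take $V=\TT_n/(J\cap\TT_n)$. Then $J\cap\TT_n$ kills $\widehat V$. Letting $n$ grow in \eqref{eq:spinann} gives $J\subseteq P$. Since $P$ is proper, it is the unique maximal ideal. When $n$ is odd and nonzero in $\F$, the vectors $R_i-R_{i+1}$ span a nondegenerate space of even dimension $n-1$. Then $\TT_n/P_n$ is a matrix algebra of size $2^{(n-1)/2}$.

We have $1+c+c^2=1+t_1t_2+t_2t_1=-\frac12(g_1g_2+g_2g_1-2)$, which lies in $P$. The elements $t_it_{i+1}$ are all conjugate, being the unique lifts of order $3$ of $3$-cycles. So the relations $t_it_{i+1}+t_{i+1}t_i=-1$ hold modulo the ideal generated by $1+c+c^2$. The image of $\TT_n$ in the quotient therefore has dimension at most $2^{n-1}=\dim\TT_n/P_n$. Hence this ideal equals $P$.

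Let $I$ be a proper ideal of $\TT_\infty^{\bar0}$. On an even element of $\TT_n$, conjugation by $t_1$ agrees with conjugation by the even unit $t_1t_{n+1}$. So $t_1It_1=I$, and $I\oplus It_1$ is a proper ideal of $\TT_\infty$. Thus $I\subseteq P$.
\end{proof}

\begin{cor}\label{cor:count}
If $p>2$, then $\F\tS_\infty$ has exactly $p$ maximal ideals and $\F\tA_\infty$ has exactly $(p+1)/2$.
\end{cor}
\begin{proof}
The central idempotents $(1\pm z)/2$ give $\F\tS_\infty\cong\F\Sym_\infty\times\TT_\infty$ and $\F\tA_\infty\cong\F\Alt_\infty\times\TT_\infty^{\bar0}$. By \cite{BaK}, the algebras $\F\Sym_\infty$ and $\F\Alt_\infty$ have exactly $p-1$ and $(p-1)/2$ maximal ideals. Theorem \ref{thm:twisted} adds one in each case.
\end{proof}

\begin{rem}
In characteristic $2$ the element $z-1$ is central and nilpotent, so it lies in every maximal ideal. By \cite{C2}, each of $\F\tS_\infty$ and $\F\tA_\infty$ then has two maximal ideals. The maximal ideals of these two algebras are thus known in every positive characteristic. We do not claim that the bound in Theorem \ref{thm:spin} is optimal for fixed $p>0$ and large $m$, nor that the bound in Theorem \ref{thm:bound}(2) is optimal.
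\end{rem}

\end{document}
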